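\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\bp}{\noindent\textbf{Proof. }}
\newcommand{\ep}{\hspace{\stretch{1}}$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title{Rigid functions of several variables:\\ structure and independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
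\maketitle

\begin{abstract}
A function $f:\RR^n\to\RR$ is \emph{vertically rigid} if the graphs of its
positive multiples $cf$ are all congruent. We determine, in every dimension and
without any assumption on $f$, the vertically rigid functions for which the
isometries can be chosen to depend measurably on $c$. Under a mild
set-theoretic hypothesis this covers all Borel functions. The description fails
for arbitrary isometries, already in two variables. We also show that it is
independent of ZFC whether every Lebesgue measurable vertically rigid function
of two variables is, almost everywhere, of one of the three forms that Balka
and Elekes found in the continuous case.
\end{abstract}

\section{Introduction}

Multiplying $e^x$ by a positive constant only shifts its graph, and multiplying
a linear function only rotates it. Cain, Clark and Rose \cite{CCR} asked which
functions behave in this way.

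\begin{definition}\upshape
We call $f:\RR^n\to\RR$ \emph{vertically rigid} if for each $c>0$ some isometry
$\varphi_c$ of $\RR^{n+1}$ maps $graph(cf)$ onto $graph(f)$.
\end{definition}

Balka and Elekes \cite{BE1} confirmed Jankovi\'c's conjecture that the
continuous examples in one variable are $a+bx$ and $a+be^{kx}$, and Richter
\cite{Ri} determined how many values of $c$ are needed for this. In \cite{BE2}
Balka and Elekes proved that in two variables the continuous examples are, up
to a rotation,
\begin{equation}\label{e:three}
a+bx+dy,\qquad a+e^{kx}\psi(y),\qquad a+be^{kx}+dy .
\end{equation}
They asked what happens in more variables, and whether measurability can
replace continuity \cite[Questions 7.5 and 7.1]{BE2}. A Borel example in
\cite{BE1} shows that an exceptional null set must then be allowed. The
obstacle identified in \cite{BE1} is that the isometries may rotate the
vertical direction.

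Our first theorem says that it is the regularity of the isometries that
matters, and not that of the function.

\begin{definition}\upshape
A function $f$ is \emph{measurably rigid} if isometries $\varphi_c$ as above
exist for all $c$ in a measurable set of positive measure, and $c\mapsto
\varphi_c$ is Lebesgue measurable.

A number $\lambda>0$ is a \emph{multiplier} of a function $u$ on a Euclidean
space if $u\circ\gamma=\lambda u+t$ for some isometry $\gamma$ and some
$t\in\RR$. We call $f$ \emph{standard} if
\begin{equation}\label{e:std}
f(x+y)=u(x)+\langle b,y\rangle\qquad(x\in X,\ y\in Y),
\end{equation}
where $\RR^n=X\oplus Y$ is an orthogonal decomposition, $b\in Y$, and every
positive number is a multiplier of $u$.
\end{definition}

Standard functions are vertically rigid. Indeed, $graph(cf)$ is congruent to
the orthogonal product of $Y$ and the graph of $cu/\sqrt{1+c^2|b|^2}$.

\begin{theorem}\label{t:A}
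Every measurably rigid function $f:\RR^n\to\RR$ is standard.
\end{theorem}

Let us call $f$ \emph{elementary} if it is affine, or if in suitable Cartesian
coordinates $(x_1,x',y)$ it has the form
\begin{equation}\label{e:elem}
a+e^{kx_1}\psi(e^{x_1\Omega}x')+\langle b,y\rangle .
\end{equation}
Here $k\ne0$, $\Omega$ is skew-symmetric, $\psi$ is measurable, and $x'$ or $y$
may be absent. For $n=2$ these are the functions (\ref{e:three}).

\begin{corollary}\label{c:B}
A Lebesgue measurable, measurably rigid function is elementary almost
everywhere. If all $\mathbf\Delta^1_2$ sets are Lebesgue measurable, then every
Borel vertically rigid function on $\RR^n$ is standard, and hence elementary
almost everywhere.
\end{corollary}

The hypothesis on $\mathbf\Delta^1_2$ sets follows from MA$+\neg$CH, and also
from the existence of a measurable cardinal \cite{Je}.

For Lebesgue measurable functions and arbitrary isometries the answer is
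different. Consider the following two statements.
\begin{itemize}
\item[(M)] $\RR$ is not the union of fewer than $\mathfrak c$ meagre sets.
\item[(E)] For every countable family of subsets of $[0,1]$, Lebesgue measure
extends to a measure on a $\sigma$-algebra containing the family.
\end{itemize}
The first follows from CH or MA. Carlson \cite{Ca} proved that the second is
consistent with ZFC, provided ZFC is.

\begin{theorem}\label{t:C}
\begin{enumerate}
\item There is a vertically rigid function on $\RR^2$ that is not standard.
\item Under \textup{(M)}, for every $n\ge2$ there is a Lebesgue measurable
vertically rigid function on $\RR^n$ that is not elementary almost everywhere.
\item Under \textup{(E)}, every Lebesgue measurable vertically rigid function
on $\RR^2$ is elementary almost everywhere.
\end{enumerate}
\end{theorem}

Thus the Lebesgue measurable version of the Main Theorem of \cite{BE2} is
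independent of ZFC. We do not know whether the Borel case can be proved in ZFC,
or whether part 3 extends to $n\ge3$.

Here is the plan. In Section \ref{s:str} we prove Theorem \ref{t:A} by showing
that the affine symmetries of the graph induce the identity component of a
parabolic group. This needs a sum--product theorem for $PSL_m(\RR)$, which we
prove in Section \ref{s:lie}, building on de Saxc\'e \cite{dS} and on the
flattening lemma of \cite{BdS,BIS}. Section \ref{s:meas} deduces Corollary
\ref{c:B}. The counterexamples are constructed in Section \ref{s:ex}, the
consistency result is proved in Section \ref{s:two}, and Section \ref{s:open}
lists some questions.

\section{Proof of the structure theorem}\label{s:str}

Let $V=\RR^{n+1}$, let $v$ be the vertical unit vector, $\pi:V\to\RR^n$ the
projection, $D_c=\operatorname{diag}(1,\dots,1,c)$ and $\Gamma=graph(f)$. A
\emph{symmetry} is an invertible affine map $g$ with $g\Gamma=\Gamma$. Affine
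maps act on directions through their linear parts. As in \cite{BE1}, we exploit
the directions of the chords of $\Gamma$: no symmetry can make a chord
vertical.

The map $\varphi_cD_c$ is a symmetry. We index it by $s=c^2-1$ and call it
$g_s$. Its linear part $h_s$ satisfies
\[
|h_sp|^2=Q_s(p):=|p|^2+s\langle p,v\rangle^2 .
\]
Suppose that the $g_s$ are given for $s$ in an uncountable set
$C\subset(-1,\infty)$. Let $G$ be the group they generate and $L$ the group of
its linear parts. Let $W$ be the smallest $L$-invariant subspace containing
$v$, and fix a composition series
\[
0=U_0\subset U_1\subset\dots\subset U_r=W
\]
of the $L$-module $W$. We identify the \emph{block} $B_i=U_i/U_{i-1}$ with
$U_i\cap U_{i-1}^\perp$. Let $a_i$ be the squared length of the orthogonal
projection of $v$ to $U_i$, and put $U=U_{r-1}$.

The proof goes through four lemmas, none of which needs the measurability of
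$s\mapsto g_s$.

\begin{lemma}\label{l:flag}
\begin{enumerate}
\item $W^\perp$ is invariant, and $L$ acts on it isometrically.
\item We have $0=a_0<a_1<\dots<a_r=1$. On $B_i$ the map $h_s$ acts as
$k_{i,s}S_i(\lambda_i(s))$, where $k_{i,s}$ is orthogonal, $S_i(\lambda)$ is
the stretching by $\lambda$ along a fixed unit vector $e_i$, and
\[
\lambda_i(s)^2=\frac{1+sa_i}{1+sa_{i-1}} .
\]
\item $B_i$ has no invariant complement in $U_{i+1}/U_{i-1}$.
\end{enumerate}
\end{lemma}

\bp
The map $h_s$ takes the $Q_s$-orthogonal complement of an invariant subspace to
its Euclidean complement. The two complements of $W$ coincide, and on them
$Q_s=Q_0$. This gives part 1.

If $a_i=a_{i-1}$, then $Z=U_i\cap U_{i-1}^\perp$ is orthogonal to $v$. The same
argument shows that $Z$, and then $W\cap Z^\perp$, are invariant. This
contradicts the minimality of $W$. For $p\in U_i\cap U_{i-1}^\perp$ we have
\[
\min_{q\in U_{i-1}}Q_s(p+q)=|p|^2+\frac{s\langle p,v\rangle^2}{1+sa_{i-1}} ,
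\]
and the left side is the squared length of the image of $p$ in $B_i$ under
$h_s$. Part 2 follows, with $e_i$ pointing along the projection of $v$ to
$B_i$.

Suppose that $U'/U_{i-1}$ is an invariant complement, and define $a'$ for $U'$
as $a_i$ was defined for $U_i$. The determinants of $h_s$ on $U'/U_{i-1}$ and
on $B_{i+1}$ agree. By the above computation,
$(1+sa')(1+sa_i)=(1+sa_{i-1})(1+sa_{i+1})$ for all $s\in C$. So $a_i$ equals
$a_{i-1}$ or $a_{i+1}$, which is impossible.
\ep

\begin{lemma}\label{l:alg}
If a Lie algebra $\fh\subset\End(B_i)$ acts irreducibly and is normalised by
$L$, then $\fh\supset\fsl(B_i)$.
\end{lemma}

\bp
For uncountably many $\lambda$ the subspace $\Ad(S_i(\lambda))\fh$ lies in the
orbit of $\fh$ under $O(B_i)$. This orbit is a compact analytic submanifold of
a Grassmannian, so the same holds for all $\lambda>0$. The limit as
$\lambda\to\infty$ is a conjugate of $\fh$ normalised by every $S_i(\lambda)$.
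Hence we may assume that $\fh=\fh_-\oplus\fh_0\oplus\fh_+$, where $\fh_0$ is
block diagonal for $\RR e_i\oplus e_i^\perp$,
$\fh_-\subset\Hom(\RR e_i,e_i^\perp)$ and
$\fh_+\subset\Hom(e_i^\perp,\RR e_i)$. The subspace $\RR e_i+\fh_-e_i$ is
$\fh$-invariant, so $\fh_-=\Hom(\RR e_i,e_i^\perp)$. Dually,
$\fh_+=\Hom(e_i^\perp,\RR e_i)$. These two spaces generate $\fsl(B_i)$.
\ep

\begin{lemma}\label{l:det}
If $C$ contains a measurable set of positive measure, then
$h\mapsto(|\det(h|_{B_i})|)_{i\le r}$ maps $L$ onto $(0,\infty)^r$.
\end{lemma}

\bp
The derivatives of the functions $\log\lambda_i$ are linearly independent. So
the Jacobian of the analytic map
$(s_1,\dots,s_r)\mapsto\sum_j(\log\lambda_i(s_j))_{i\le r}$ is not identically
zero, and the image of $C^r$ contains a set of positive measure. Now apply
Steinhaus' theorem.
\ep

Put $M_i=\Hom(B_{i+1},B_i)$ for $1\le i<r$, with $L$ acting by conjugation.

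\begin{lemma}\label{l:cyl}
Suppose that
\begin{itemize}
\item[(a)] some $z\in L$ acts on the blocks as pairwise distinct scalars, and
\item[(b)] every $L$-invariant additive subgroup of $\bigoplus M_i$ is the sum
of some of the $M_i$.
\end{itemize}
Then $L|_W$ contains the group $N$ of all linear maps of $W$ that preserve the
$U_i$ and act trivially on the blocks, and $\Gamma+U=\Gamma$. Both (a) and (b)
hold if the image of $L$ in $\prod GL(B_i)$ contains $\prod GL^+(B_i)$.
\end{lemma}

\bp
The natural homomorphism $N\to\bigoplus M_i$ is onto and its kernel is $[N,N]$.
The image of $N\cap L|_W$ is an invariant subgroup. It contains the images of
the commutators $[z,h]$, $h\in L$. If their $M_i$-components all vanished, then
$z$ would commute with $L$ on $U_{i+1}/U_{i-1}$, and its eigenspaces would
contradict Lemma \ref{l:flag}(3). By (b) the image is therefore everything.
Since $N$ is nilpotent, $N\subset L|_W$.

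Let $p\in\Gamma$ and $q\in U$. There is a $t$ with $p+q+tv\in\Gamma$. If
$t\ne0$, then some element of $N$ maps the chord $q+tv$ to $tv$, because
$v\notin U$. Hence $t=0$, and $\Gamma+U=\Gamma$.

For the last statement, (a) is clear. Block scalars can act on one $M_i$ by any
positive number and trivially on the others. So an invariant subgroup is a sum
of invariant linear subspaces of the $M_i$, and each $M_i$ is irreducible.
\ep

We record what $\Gamma+U=\Gamma$ means. Put $Y=\pi(U)$ and
$X=(U+\RR v)^\perp$. Then $U$ is the graph of a function $\langle
b,\cdot\rangle$ on $Y$, and (\ref{e:std}) holds with $u=f|_X$. The group $G$
acts on
\begin{equation}\label{e:quot}
V/U\cong W^\perp\oplus B_r=X\oplus\RR e_r .
\end{equation}
It preserves $\Gamma/U$, which is the graph of a constant nonzero multiple of
$u$. If $\dim B_r=1$, then $X=W^\perp$, and $g_s$ acts as
$(x,z)\mapsto(\gamma x,\pm\lambda_r(s)z+t)$ with $\gamma$ an isometry. In that
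case $\lambda_r(s)^2$ is a multiplier of $u$ for every $s\in C$.

\medskip
\bp (Thm.\ \ref{t:A})
By Luzin's theorem we may assume that $C$ is compact, has positive measure, and
$s\mapsto g_s$ is continuous. Among such sets choose $C$ so that the closure of
the group generated by $\{h_s^{-1}h_{s'}:s,s'\in C\}$ has minimal dimension.
After shrinking $C$, these generators lie in the identity component, and by
minimality the closure is then connected. Fix one of the remaining values
$c_0$, and replace $f$ by $c_0f$ and $\varphi_c$ by
$\varphi_{c_0}^{-1}\varphi_c$. The new group $L$ is conjugate, by $D_{c_0}$, to
the group just considered. So we may assume that $L$ is $\sigma$-compact and
that its closure $\bar L$ is connected.

Let $\dim B_i\ge2$. The Lie algebra of $\bar L$ acts irreducibly on $B_i$, so
by Lemma \ref{l:alg} the image of $L$ in $PSL(B_i)=GL^+(B_i)/\text{scalars}$ is
dense. The ratio of the largest and smallest singular values is a locally
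Lipschitz function on this group. At $h_s$ it equals
$\max(\lambda_i(s),1/\lambda_i(s))$, and $\lambda_i'\ne0$. Hence the image of
Lebesgue measure on $C$ gives mass $O(\rho)$ to balls of radius $\rho$. By
Corollary \ref{c:whole} below, $L$ maps onto $PSL(B_i)$.

Next we show that $L$ maps onto $PSL(B_i)\times PSL(B_j)$ whenever $i<j$ and
both blocks have dimension at least $2$. Otherwise, by Goursat's lemma, the
image is the graph of an isomorphism. This isomorphism is Borel, hence smooth.
Let $\theta$ be its differential. For $s\in C$,
\[
\Ad(S_j(\lambda_j(s)))\,\theta\,\Ad(S_i(\lambda_i(s)))^{-1}
=\Ad(k_{j,s})^{-1}\,\theta\,\Ad(k_{i,s}).
\]
So the Hilbert--Schmidt norm of the left side is constant on $C$, and by
analyticity on all of $(-1/a_j,\infty)$. But as $s$ decreases to $-1/a_j$, we
have $\lambda_j(s)\to0$ while $\lambda_i(s)$ has a finite positive limit. The
norm then tends to infinity, a contradiction.

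A subgroup of a finite product of non-abelian simple groups that maps onto each
factor and each pair of factors is the whole product (the Goursat--Ribet
lemma). Taking commutators, we see that the image of $L$ in $\prod GL(B_i)$
contains $\prod SL(B_i)$. By Lemma \ref{l:det} it is $\prod GL^+(B_i)$. So
Lemma \ref{l:cyl} applies. In particular $\Gamma+U=\Gamma$, and $L$ is
transitive on the lines of $W$ that are not in $U$.

Suppose that $\dim B_r\ge2$, and pick $w\in W\setminus(U+\RR v)$. The chord of
$\Gamma$ over $0$ and $\pi(w)$ lies in $w+\RR v\subset W\setminus U$, so some
symmetry makes it vertical. This is impossible, hence $\dim B_r=1$. The
multipliers of $u$ form a group that contains a set of positive measure, so
they fill $(0,\infty)$.
\ep

\section{Large subgroups of $PSL_m(\RR)$}\label{s:lie}

Let $m\ge2$, $H=PSL_m(\RR)$, $\fg=\fsl_m(\RR)$ and $d=\dim H$. We give $H$ a
left-invariant Riemannian metric. A \emph{Frostman measure} is a compactly
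supported Borel probability measure $\nu$ with
$\nu(B(x,\rho))\lesssim\rho^\sigma$ for some $\sigma>0$. A \emph{word} over a
subgroup $\Lambda$ is a product of variables, their inverses and elements of
$\Lambda$.

\begin{theorem}\label{t:word}
Let $\Lambda$ be a dense subgroup of $H$ and $\nu$ a Frostman measure. There is
a word $w$ over $\Lambda$ that maps a finite power of $\nu$ to a measure
absolutely continuous with respect to Haar measure.
\end{theorem}

Steinhaus' theorem immediately gives the statement used above.

\begin{corollary}\label{c:whole}
A dense subgroup of $H$ that contains the support of a Frostman measure equals
$H$.
\end{corollary}

De Saxc\'e \cite{dS} proved that dense Borel subgroups of simple Lie groups
have dimension zero or full dimension. We need the form above, for measures, in
Section \ref{s:two}. The idea of escaping from subgroups by words with repeated
variables comes from his paper.

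Let $P_\delta$ be the indicator function of $B(1,\delta)$, normalised to have
integral $1$, and let $S^{(\rho)}$ denote the $\rho$-neighbourhood of $S$. We
use the following case of \cite[Lemma 4.1]{BIS}, which extends \cite{BdS} to
non-compact groups.

\begin{theorem}[Flattening lemma]\label{t:flat}
For all $\alpha,\kappa>0$ there is a $\gamma>0$ with the following property.
Let $\mu$ be a compactly supported symmetric probability measure on $H$, and
let $\delta$ be small enough. If $\|\mu*P_\delta\|_2\ge\delta^{-\alpha}$, and
$(\mu*\mu)(S^{(\rho)})\le\delta^{-\gamma}\rho^\kappa$ for all $\rho\ge\delta$
and all proper closed connected subgroups $S$, then
$\|\mu*\mu*P_\delta\|_2\le\delta^\gamma\|\mu*P_\delta\|_2$.
\end{theorem}

Two lemmas are needed. For nonzero proper subspaces $\fs,\fs'\subset\fg$ of
equal dimension put
\[
Z(\fs,\fs',\rho)=\{g\in H:\dist(\Ad(g)\fs,\fs')\le\rho\},
\]
where the distance of two subspaces is that of the orthogonal projections.

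\begin{lemma}\label{l:esc}
There are a word $w(x,y)$ over $\Lambda$ and a $\kappa>0$ such that the image
$\theta$ of $\nu^2$ under $w$ satisfies
$\theta(Z(\fs,\fs',\rho))\lesssim\rho^\kappa$, uniformly in $\fs$ and $\fs'$.
\end{lemma}

\bp
Fix $N$ with $N^2>2Nd+2d^2$. A \emph{grid} is a tuple
$\omega=(x_1,\dots,x_N,y_1,\dots,y_N)$ in $H$ with distinct $x_i$ and distinct
$y_j$. For a word $u$ write $u(\omega)=(u(x_i,y_j))_{i,j}\in H^{N^2}$. Let
$\Delta\subset\fg^{N^2}$ be the diagonal.

We claim that the spaces $\Ad(u(\omega))\Delta$ span $\fg^{N^2}$. Their span is
invariant under the diagonal action of $\Lambda$. Since $\Ad(\Lambda)$ spans
$\End(\fg)$, it has the form $\fg\otimes E$, where $E$ is a space of $N\times
N$ arrays containing the constant arrays. The span is also invariant under
$(\Ad x_i)_{i,j}$ and $(\Ad y_j)_{i,j}$. So $E$ is closed under entrywise
multiplication by $(\ell(x_i))_{i,j}$ and $(\ell(y_j))_{i,j}$, for every matrix
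coefficient $\ell$ of $\Ad$. These arrays separate the index pairs, so $E$
consists of all arrays, proving the claim.

By the Noetherian property, finitely many words $u_1,\dots,u_q$ suffice for all
grids. For $a\in H^q$ put $w_a=\prod_lu_la_lu_l^{-1}$. For every grid, the map
$a\mapsto w_a(\omega)$ is a submersion at the identity, hence outside a
semialgebraic set of positive codimension. Let $K=2Nd+1$, and for $\mathbf
a\in(H^q)^K$ let $w_{\mathbf a}$ be the product of the $K$ corresponding words.
Then $\mathbf a\mapsto w_{\mathbf a}(\omega)$ is a submersion outside a set of
codimension at least $K$, because one good factor is enough.

The set $Z(\fs,\fs',0)$ has positive codimension. So among the points of
submersion, those with $w_{\mathbf a}(\omega)\in Z(\fs,\fs',0)^{N^2}$ form a
set of codimension at least $N^2$. Grids depend on $2Nd$ parameters, and pairs
$(\fs,\fs')$ on at most $2d^2$. Therefore the $\mathbf a$ for which this
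inclusion holds for some $\omega,\fs,\fs'$ form a semialgebraic set of positive
codimension. Choose $\mathbf a$ outside it with entries in $\Lambda$, and put
$w=w_{\mathbf a}$.

The function $F=\max_{i,j}\dist(\Ad(w(x_i,y_j))\fs,\fs')$ is positive on grids.
Let $\operatorname{sep}(\omega)$ be the minimum of the distances between the
matrices $\Ad x_i$ and of those between the matrices $\Ad y_j$. By
\L ojasiewicz's inequality \cite[Section 2.6]{BCR},
$\operatorname{sep}^M\lesssim F$ on the support of $\nu^{2N}$, for some $M$ and
uniformly in $\fs,\fs'$. Applying H\"older's inequality twice we get
\[
\theta(Z(\fs,\fs',\rho))^{N^2}\le\nu^{2N}\{F\le\rho\}\lesssim\rho^{\sigma/M}.
\]
\ep

The next lemma is a mixing inequality of the kind used in \cite{BIS}.

\begin{lemma}\label{l:mix}
Let $f_1,f_2\in L^2(H)$ be supported in a fixed compact set, and let
$F=f_1*f_2$. If $\dist(y,1)\le\rho\le1$, then translating $F$ by $y$ on either
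side changes it by $O(\rho^{1/3}\|f_1\|_2\|f_2\|_2)$ in $L^2$.
\end{lemma}

\bp
By symmetry it suffices to treat right translations. After normalising,
$F(x)=\langle T_x\phi,\eta\rangle$, where $T$ is the regular representation and
$\phi,\eta$ are unit vectors. The algebra $\fg$ has a basis of nilpotent
matrices of rank one. So we may assume that $y=u_t$, where $(u_t)$ is the
one-parameter group of such a matrix and $|t|\le1$. There is a one-parameter
group $(a_s)$ with $a_su_ta_{-s}=u_{e^st}$.

Let $E$ be the spectral measure of $(T_{u_t})$, and $E_j=E([j,j+1))$. For
$R\ge1$ split $(T_{u_t}-1)\phi=\phi_0+\phi_1$ into the parts with spectrum
inside and outside $[-R,R]$. Then $\|\phi_0\|\le|t|R$ and $\|\phi_1\|\le2$.

By Plancherel's theorem, a complex measure $\mu$ on $\RR$ satisfies
$\int_0^1|\hat\mu|^2\lesssim\sum_j|\mu|([j,j+1))^2$. Hence for any unit vector
$\eta'$,
\[
\int_0^1\!\!\int_0^1|\langle T_{u_\tau a_s}\phi_1,\eta'\rangle|^2\,d\tau\,ds
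\lesssim\sum_j\|E_j\eta'\|^2\int_0^1\|E_jT_{a_s}\phi_1\|^2\,ds\lesssim\frac1R .
\]
The last step holds because, for $|\xi|>R$, the set of $s\in[0,1]$ with
$e^{-s}\xi\in[j,j+1)$ has measure $O(1/R)$. Take $\eta'=T_x^{-1}\eta$,
integrate in $x$ over a compact set, and use the invariance of Haar measure.
This gives $\|F(\cdot\,u_t)-F\|_2^2\lesssim t^2R^2+1/R$. Now choose
$R=|t|^{-2/3}$.
\ep

\bp (Thm.\ \ref{t:word})
Take $\theta$ from Lemma \ref{l:esc}, let $\check\theta$ be its image under
inversion, and put $\mu=\theta*\check\theta$. The family of sets
$Z(\fs,\fs',\rho)$ is invariant under right translations, so every convolution
power of $\mu$ satisfies the estimate of that lemma. Let $S$ be a nontrivial
proper closed connected subgroup with Lie algebra $\fs$. Within a fixed compact
set we have $S^{(\rho)}\subset Z(\fs,\fs,O(\rho))$. So Theorem \ref{t:flat}
applies to every power of $\mu$, with the same $\kappa$.

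Put $\alpha=1/24$. Since $\|\mu*P_\delta\|_2\lesssim\delta^{-d/2}$, a bounded
number of squarings yields a power $\mu'$ with
$\|P_\delta*\mu'\|_2=\|\mu'*P_\delta\|_2\le\delta^{-\alpha}$ for all small
$\delta$. Let $F_\delta=P_\delta*\mu'*\mu'*P_\delta$. In $L^1$, the function
$P_\delta*F_{\delta^2}*P_\delta$ is within $O(\delta)$ of $F_\delta$. By Lemma
\ref{l:mix} it is also within $O(\delta^{1/3-4\alpha})=O(\delta^{1/6})$ of
$F_{\delta^2}$. So $F_\delta$ converges in $L^1$ along $\delta=2^{-2^j}$, and
$\mu'*\mu'$ is absolutely continuous. This measure is the image of a power of
$\nu$ under a word.
\ep

\section{Measurable and Borel functions}\label{s:meas}

\begin{lemma}\label{l:ae}
If a Lebesgue measurable $f$ satisfies (\ref{e:std}) and $u$ has uncountably
many multipliers, then $f$ is elementary almost everywhere.
\end{lemma}

\bp
By Fubini's theorem $u$ is measurable. The triples $(\gamma,\lambda,t)$ with
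$\lambda>0$ and $u\circ\gamma=\lambda u+t$ almost everywhere form a closed
subgroup of the product of the isometry group of $X$ and the affine group of
the line. It has countably many components, so $\lambda$ is not constant on the
identity component. Hence there are a one-parameter group of isometries
$\gamma_\tau$ and a number $a$ such that, for every $\tau$,
\[
(u-a)\circ\gamma_\tau=e^\tau(u-a)\quad\text{almost everywhere.}
\]
If the group $(\gamma_\tau)$ has a fixed point, then $\gamma_{\tau_j}\to id$
for some $\tau_j\to\infty$, which forces $u=a$ almost everywhere. Otherwise it
is a screw motion,
$\gamma_\tau(x_1,x')=(x_1+\tau/k,e^{-\tau\Omega/k}x')$ in suitable coordinates.
Then $e^{-kx_1}(u-a)(x_1,e^{-x_1\Omega}x')$ is almost everywhere invariant
under each translation in $x_1$. So it equals some $\psi(x')$ almost
everywhere.
\ep

\bp (Cor.\ \ref{c:B})
The first statement follows from Theorem \ref{t:A} and Lemma \ref{l:ae}. If $f$
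is Borel, then the set of pairs $(c,\varphi)$ with
$\varphi(graph(cf))=graph(f)$ is coanalytic. By Kond\^o's theorem \cite{Ke} it
contains the coanalytic graph of a function $c\mapsto\varphi_c$ defined on
$(0,\infty)$. Preimages of open sets under this function are
$\mathbf\Delta^1_2$. So $f$ is measurably rigid.
\ep

\section{A Lebesgue measurable counterexample}\label{s:ex}

In this section $V=\RR^3$, and we prove parts 1 and 2 of Theorem \ref{t:C}. We
fix a very thin graph over almost all of the plane. Then we adjoin symmetries
one at a time, so that the images of this graph never lie above one another.

Let $\Xi$ be the countable set of functionals $\xi(x,z)=z-\langle
\lambda,x\rangle$, $\lambda\in\mathbb Q^2$. Their multiples are dense in $V^*$.

\begin{lemma}\label{l:thin}
There are disjoint nonempty compact sets $K_j\subset\RR^2$ $(j\in\mathbb N)$
covering almost every point, and continuous functions on them with graphs
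$A_j$, such that for every $\xi\in\Xi$:
\begin{enumerate}
\item $\xi$ is injective on $A=\bigcup A_j$, and $\xi(A)$ is null;
\item $\xi(A_i)-\ell(A_j)$ is nowhere dense for all $i,j$ and all $\ell\in V^*$.
\end{enumerate}
\end{lemma}

\bp
Take a null set containing a line in every direction \cite[Chapter 18]{Ma}, and
choose the $K_j$ disjoint from all its rational translates. Then every linear
image of $K_j$ in $\RR$ is nowhere dense. In particular $K_j$ is totally
disconnected.

Fix $\xi,i,j$, a positive integer $q$ and a rational interval $I$. Consider the
following conditions on a point of $\prod C(K_j)$:
\begin{itemize}
\item $\xi(p)\ne\xi(p')$ whenever $p\in A_i$, $p'\in A_j$ and $|\pi p-\pi
p'|\ge1/q$;
\item $\xi(A_j)$ has measure less than $1/q$;
\item $I\not\subset\xi(A_i)-\ell(A_j)$ whenever $\|\ell\|\le q$.
\end{itemize}
By compactness they define an open set. They hold if $K_i\cup K_j$ is split
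into finitely many small clopen pieces over which $\xi$ takes distinct constant
values. So the open set is dense, and Baire's theorem applies.
\ep

Put $e=(1,i,0)\in\mathbb C^3$ and $T=\{v,e,\bar e\}$. A group $\Lambda$ of
affine maps is \emph{in general position} if $a_1x_1,a_2x_2,a_3x_3$ are
linearly independent for any three distinct pairs $(a_l,x_l)\in\Lambda\times T$.
Here the $a_l$ act through their linear parts.

Fix such a $\Lambda$ and a $c>0$. Write $D=D_c$, and for $(R,t)\in
SO(3)\times\RR^3$ let
\[
g(p)=D^{-1}Rp+t .
\]
Each element $w$ of the free product $F=\Lambda*\langle g\rangle$ defines an
affine map depending polynomially on $(R,t)$. Its linear part depends only on
$R$. Its translation part is an affine function of $t$, whose linear part we
denote by $\partial w$. Thus $\partial(wy)=\partial w+w\,\partial y$.

\begin{lemma}\label{l:pp}
\begin{enumerate}
\item For three distinct pairs $(w_l,x_l)\in F\times T$, the vectors $w_lx_l$
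are linearly independent for some $R$.
\item If $w\in F$ and $y\in F\setminus\Lambda$, then $(\partial y)e$ and
$w^{-1}v$ are linearly independent for some $R$.
\item If $w\in F\setminus\Lambda$, then the direction of $w^{-1}v$ is not
constant in $R$.
\end{enumerate}
\end{lemma}

\bp
We use a ping-pong argument at infinity. For $k,k'\in SO(3)$ let
\[
R(\zeta)=k\Big(\frac\zeta2\,e\bar e^{\,T}+vv^T+\frac1{2\zeta}\,\bar
ee^T\Big)k'^T,\qquad u=ke,\quad u'=k'\bar e .
\]
This matrix lies in $SO(3)$ when $|\zeta|=1$. So a polynomial vanishing on
$SO(3)$ vanishes at $R(\zeta)$ for all $\zeta\ne0$. As $\zeta\to\infty$, the
leading terms of $g$ and $g^{-1}$ are $\frac\zeta2D^{-1}uu'^T$ and
$\frac\zeta2u'u^TD$. The vectors $u$ and $u'$ vary independently, each over a
set that spans $\mathbb C^3$ and contains $e$ and $\bar e$. Below,
\emph{generic} means outside a proper analytic set of pairs $(k,k')$.

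Let $w=a_0g^{\e_1}a_1\cdots g^{\e_l}a_l$ be reduced, with $\e_j=\pm1$, and let
$x\in T$. The \emph{head} of $(w,x)$ is $(a_0,\e_1)$ if $l\ge1$, and $(a_0,x)$
if $l=0$. To the heads $(a,1)$, $(a,-1)$ and $(a,x)$ we assign the \emph{head
vectors} $aD^{-1}u$, $au'$ and $ax$.

If $l\ge1$ and $x$ is any nonzero vector, then generically $wx$ has degree $l$
in $\zeta$, with leading coefficient parallel to the head vector. To see this,
multiply the leading terms. The scalar factors that arise are the last one,
$u'^Ta_lx$ or $u^TDa_lx$, and factors of the types
\[
u'^TaD^{-1}u,\qquad u^TDau',\qquad u'^Tau',\qquad u^TDaD^{-1}u ,
\]
with $a\ne1$ in the last two types. These two types take the value $e^Tae$ when
the variable is $e$. This value is nonzero, since the kernel of $e^T$ is
spanned by $e$ and $v$, and $\Lambda$ is in general position. The other factors
are clearly not identically zero. This proves the assertion, and part 3
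follows.

Next, the head vectors of three distinct heads are generically independent. It
is enough to find one good choice of $u,u'$. Suppose that one of the two
variables occurs in exactly one of the vectors. Make the other two vectors
independent, using general position if they are of the same type, and then move
the remaining vector out of their span. In all other cases either no variable
occurs, or a single variable occurs and there is at most one head $(a,x)$ with
$x\in T$. Give the variable a value in $\{e,\bar e\}\setminus\{x\}$, and use
general position.

For part 1, consider the Bass--Serre tree of $F$. Its vertices are the cosets
$w\Lambda$, and $w\Lambda$ is joined to $wg\Lambda$. Attach each pair $(w,x)$
as a leaf to $w\Lambda$. Left multiplication moves the median of the three
given leaves to the vertex $\Lambda$. Then their heads are distinct, and part 1
follows.

For part 2, note that $\partial w=\sum_j\e_jp_j$. Here
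$p_j=a_0g^{\e_1}\cdots a_{j-1}$ if $\e_j=1$, and $p_j=a_0g^{\e_1}\cdots
a_{j-1}g^{-1}$ if $\e_j=-1$. If $w=a_0ga_1$, then $(\partial w)e=a_0e$, and we
assign the head $(a_0,e)$ to this vector. For all other $w\notin\Lambda$ the
leading coefficient of $(\partial w)e$ is parallel to the head vector of $w$.
Indeed, $p_l$ is the unique longest term unless $(\e_{l-1},\e_l)=(-1,1)$. In
that case the last two terms add up to $p_{l-1}(a_{l-1}e-e)$, and
$a_{l-1}e\ne e$.

Write $w=qw_1$ and $wy=qw_2$, where $q$ is the longest common initial segment
that is empty or ends in a letter $g^{\pm1}$. Then
$w\,\partial y=q(\partial w_2-\partial w_1)$. At least one of $w_1,w_2$ is
outside $\Lambda$. The vector $q^{-1}v$ and the vectors $(\partial w_j)e$ with
$w_j\notin\Lambda$ have distinct heads, so they are independent for some $R$.
Then $q^{-1}v$ and $(\partial w_2-\partial w_1)e$ are independent, which is
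part 2.
\ep

By analyticity, parts 1 and 2 hold for an open dense set of $R$, and part 3
holds on every nonempty open set.

\medskip
\bp (Thm.\ \ref{t:C}, part 2)
A \emph{piece} is a set $A_j$ or a singleton. For pieces $X,X'$, $\xi\in\Xi$
and $\ell\in V^*$, the sets $\ell(X')$ and $\xi(X)-\ell(X')$ are nowhere dense.
Call two compact sets \emph{separated} if their images are disjoint under a
dense set of linear functionals. This notion is invariant under affine maps.

A \emph{stage} consists of a group $\Lambda$ in general position and a family
$\mathcal X$ of pieces, both of size less than $\mathfrak c$, such that
\begin{itemize}
\item $\pi$ is injective on $aX$ for all $(a,X)\in\Lambda\times\mathcal X$;
\item for distinct pairs $(a,X)$ and $(a',X')$, the sets $aX$ and $a'X'$ are
separated and have disjoint projections.
\end{itemize}
We start from the trivial group and the family of all $A_j$, and extend stages
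in two ways.

\emph{Adding a point.} Let $x\in\RR^2$ lie outside all the sets $\pi(aX)$. We
adjoin the piece $\{p\}$, where $p=(x,z)$. It suffices to meet the following
requirements, for all $X\in\mathcal X$, $\xi\in\Xi$ and $a,a'\in\Lambda$:
\[
\xi(p)\notin\xi(aX),\qquad\pi(ap)\notin\pi(a'X)\ \ (a\ne1),\qquad
\pi(ap)\ne\pi(a'p)\ \ (a\ne a').
\]
By general position, $\pi(av)\ne\pi(a'v)$ for $a\ne a'$, and in particular
$\pi(av)\ne0$ for $a\neq1$. All linear images of pieces in $\RR$ are nowhere
dense. So each requirement excludes a nowhere dense set of $z$, and by (M) a
suitable $z$ exists.

\emph{Adding a symmetry.} Given $c>0$, we choose $(R,t)$ so that $(F,\mathcal
X)$ is a stage. By (M) it suffices to show that each of the fewer than
$\mathfrak c$ requirements holds on a comeagre set. For general position this
is Lemma \ref{l:pp}(1). By compactness, the requirements below define $G_\delta$
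sets, so we only check density.

Let $y\in F\setminus\Lambda$ and $X,X'\in\mathcal X$. By Lemma \ref{l:pp}(2),
$\partial y$ is not identically zero. So for a dense set of directions
$\xi\in\Xi$, we have $\xi\circ\partial y\ne0$ for a dense set of $R$. For such
$\xi$ and $R$, the set $\xi(yX')$ is a fixed set $\ell(X')$, translated by a
non-constant affine function of $t$. Hence
\begin{equation}\label{e:sep}
\xi(X)\cap\xi(yX')=\emptyset\quad\text{for a dense set of }t.
\end{equation}
This takes care of separation.

For the projections let $w\in F\setminus\Lambda$, and write $d(R)=w^{-1}v$. If
$\xi(d(R))=0$ and $\xi(p)\ne\xi(p')$, then $\pi(wp)\ne\pi(wp')$. We use the
following observation. If $\xi_0(d(R_0))=0$, then there are pairs $(R,\xi)$
arbitrarily close to $(R_0,\xi_0)$ with $\xi(d(R))=0$ and with $\xi$ in any
prescribed dense subset of $V^*$. Indeed, by Lemma \ref{l:pp}(3) there is an
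$R_1$ near $R_0$ with $d(R_1)$ not parallel to $d(R_0)$. The functionals with
opposite signs at these two vectors form an open set that has $\xi_0$ in its
closure, and the intermediate value theorem applies.

Taking $\xi$ to be a nonzero multiple of an element of $\Xi$, we see that $\pi$
is injective on $wX$ for a dense set of $(R,t)$. It remains to make $\pi(wX)$
and $\pi(wyX')$ disjoint, where $(y,X')\ne(1,X)$. If $y\in\Lambda$, take $\xi$
separating $X$ and $yX'$. If $y\notin\Lambda$, then by Lemma \ref{l:pp}(2), for
a dense set of $R_0$ there is a $\xi_0$ with $\xi_0(d(R_0))=0$ and
$\xi_0\circ\partial y\ne0$. Take a nearby pair $(R,\xi)$ with $\xi(d(R))=0$ and
$\xi$ a multiple of an element of $\Xi$, and choose $t$ by (\ref{e:sep}).

Now run a recursion of length $\mathfrak c$ through all $x\in\RR^2$ and all
$c>0$, taking unions at limit steps. The union $\Gamma$ of all the sets $aX$ is
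the graph of a function $f:\RR^2\to\RR$. For every $c$ it is invariant under a
map $g$ for which $D_cg$ is an isometry, so $f$ is vertically rigid. As
$\Gamma\supset A$, the function $f$ is Lebesgue measurable. By adding dummy
variables we regard it as a measurable vertically rigid function on $\RR^n$.

Lemma \ref{l:thin}(1), with $\lambda=0$, shows that $f$ takes almost all of its
values in a null set, and that its level sets are null. Suppose that $f$ equals
(\ref{e:elem}) almost everywhere. Along almost every curve
$x_1\mapsto(x_1,e^{-x_1\Omega}x',y)$ it is almost everywhere equal to a
constant plus $e^{kx_1}\psi(x')$. The first property gives $\psi=0$ almost
everywhere. So in any case $f$ would be affine almost everywhere, and no affine
function has both properties.
\ep

\bp (Thm.\ \ref{t:C}, part 1)
Run the same recursion without the sets $A_j$. Separation now follows from the
disjointness of the projections. Each remaining requirement holds as soon as
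some polynomial in $z$, or in $(R,t)$, does not vanish, and we have seen that
this polynomial is not identically zero. Fewer than $\mathfrak c$ such
conditions can be met in ZFC. Parametrise $SO(3)$ rationally, and take the
parameters algebraically independent over the field generated by the
coefficients.

Every standard function has a symmetry $\phi\ne id$ of the form
$\phi(x,z)=(\gamma x,\lambda z+t)$, with $\gamma$ an isometry. We rule out these
$\mathfrak c$ maps during the recursion. Choose $x$ so that no point has yet
been placed over $x$ or $\gamma x$, and $\gamma x\ne x$ unless $\gamma=id$. If
$\gamma=id$, add a point $p$ over $x$ with $\phi(p)\ne p$. Otherwise add a point
$p$ over $x$ whose orbit has no point over $\gamma x$, and then a point over
$\gamma x$ different from $\phi(p)$.
\ep

\section{Measurable functions of two variables}\label{s:two}

We now prove part 3 of Theorem \ref{t:C}. An arbitrary set is
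\emph{$\mu$-thick} if every Borel set containing it has full $\mu$-measure.
Thickness passes to absolutely continuous measures and to images under Borel
maps. By Fubini's theorem it also passes to products.

\begin{lemma}\label{l:thick}
Let $m\ge2$, and let $\Gamma_0\subset\RR^m$ be the graph of a Lebesgue
measurable function on $\RR^{m-1}$. Let $\theta$ be a probability measure on
$SL_m(\RR)\ltimes\RR^m$ whose image in $SL_m(\RR)$ is absolutely continuous.
Then the set of maps in this group that preserve $\Gamma_0$ is not
$\theta$-thick.
\end{lemma}

\bp
Suppose that it is. Restricting $\theta$, we may assume that it has compact
support and that the linear part $h$ of a $\theta$-random map $g$ has bounded
density. If $\Gamma_0$ is $\mu$-thick, then it is also $\theta*\mu$-thick. Let
$\mu_0$ be normalised Lebesgue measure lifted to a compact part of $\Gamma_0$.
Put $\mu_1=\theta*\mu_0$ and $\mu_2=\theta*\mu_1$.

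For unit vectors $\xi$ and $p$, the function $h\mapsto\langle\xi,hp\rangle$ has
no critical point on $SL_m(\RR)$. So by the Cauchy--Schwarz inequality, every
slab $S$ of width $\rho$ satisfies
\begin{equation}\label{e:slab}
\mu_1(S)^2\lesssim\iint\min\Big(1,\frac\rho{|p-p'|}\Big)\,d\mu_0(p)\,d\mu_0(p')
\lesssim\rho^{1/2}.
\end{equation}

Choose $g$ according to $\theta$ and $p_0,\dots,p_m$ according to $\mu_1$, all
independently. Let $\Delta=\det(p_1-p_0,\dots,p_m-p_0)$, and fix a small
$\e>0$. Now $|\Delta|$ is the product of the distances of each $p_i$, $i\ge1$,
from the affine hull of the earlier points. So by (\ref{e:slab}) the
probability that $|\Delta|<\delta^\e$ is $O(\delta^{\e/4m})$.

Fix dyadic cubes $J_0,\dots,J_m$ of side $\delta$, and consider the event that
$|\Delta|\ge\delta^\e$ and $gp_i\in J_i$ for all $i$. As $g$ preserves volume,
this event determines $\Delta$ up to $O(\delta)$. Given $p_0,\dots,p_{m-1}$, it
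therefore confines $p_m$ to a slab of width $O(\delta^{1-\e})$. Given all the
$p_i$, it confines $h$ to a ball of radius $O(\delta^{1-\e})$. Its probability
is thus $O(\delta^{(1-\e)(m^2-1+1/4)})$. By Jensen's inequality, a union $E$ of
$K$ such cubes satisfies
\[
\mu_2(E)^{m+1}\lesssim\delta^{\e/4m}+K^{m+1}\delta^{(1-\e)(m^2-3/4)} .
\]
If $\e$ and $\eta>0$ are small and $K\le\delta^{-(m-1+\eta)}$, the right side
is bounded by a positive power of $\delta$. Apply this to the cubes of mass
greater than $\delta^{m-1+\eta}$, and use the Borel--Cantelli lemma. We obtain
a normalised restriction $\mu$ of $\mu_2$ with
$\mu(B(p,\rho))\lesssim\rho^{m-1+\eta}$.

By the projection and slicing theorems \cite[Theorems 9.7 and 10.7]{Ma}, almost
every direction has the following two properties. The projection of $\mu$ along
it is absolutely continuous, and almost all conditional measures of $\mu$ on
the lines in that direction are non-atomic. This applies to the direction
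$h^{-1}v$ for $\theta$-almost every $g$.

Let $A\subset\Gamma_0$ be a Borel graph over a Borel set $B$ of full measure,
and let $Z=A\cup((\RR^{m-1}\setminus B)\times\RR)$. The two properties give
$\mu(g^{-1}Z)=0$ for almost every $g$. So $(\theta*\mu)(Z)=0$. But
$Z\supset\Gamma_0$, and $\Gamma_0$ is $\theta*\mu$-thick.
\ep

Let $f:\RR^2\to\RR$ be vertically rigid, and use the notation of Section
\ref{s:str} with $C=(-1,\infty)$. A block $B$ of dimension $2$ or $3$ is
\emph{full} if the closure of the image of $L$ in $PGL(B)$ contains $PSL(B)$.
It is \emph{monomial} if it is a direct sum of lines that $L$ permutes.

Every such block is full or monomial. Indeed, the closure is uncountable, so it
has a nonzero Lie algebra $\fh\subset\fsl(B)$. If $\fh$ is irreducible, use
Lemma \ref{l:alg}. Otherwise $B$ is a direct sum of irreducible $\fh$-modules
of equal dimension, because $L$ is irreducible and normalises $\fh$. These
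modules are lines. The weight spaces of $\fh$ are permuted transitively by $L$,
and there are at least two of them, so they are lines too.

\begin{lemma}\label{l:two}
$\Gamma+U=\Gamma$.
\end{lemma}

\bp
This is trivial if $r=1$. If all the blocks are lines, it follows from Lemmas
\ref{l:det} and \ref{l:cyl} by taking squares. So let there be a block $B$ of
dimension $2$ and a block $B'$ of dimension $1$. We verify (a) and (b) of Lemma
\ref{l:cyl}. By Lemma \ref{l:det} the homomorphism
$\chi(h)=|\det(h|_B)|^{1/2}/|\det(h|_{B'})|$ maps $L$ onto $(0,\infty)$.

(b) Let $\mathcal R\subset\End(M_1)$ be the ring generated by $L$. Whether $B$
is full or monomial, $\mathcal R$ spans $\End(M_1)$ over $\RR$. For $2\times2$
matrices with $\tr P=0$ we have
\[
[Ph+hP,\,P']=(\tr h)[P,P'].
\]
Choose $P,P',P''\in\mathcal R$ with $\tr P=0$ and $Z=[[P,P'],P'']\ne0$. For
$h\in\mathcal R$, two applications of the identity show that $(\tr h)^2Z$ and
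$\tr(h^2)Z$ lie in $\mathcal R$. Hence so does $2(\det h)Z$. For $h\in L$ the
determinant on $M_1$ has absolute value $\chi(h)^{\pm2}$, so $\RR
Z\subset\mathcal R$. As $\End(M_1)$ is simple, $\mathcal R=\End(M_1)$, and (b)
follows.

(a) We need a $z\in L$ that is scalar on $B$ and has $\chi(z)\ne1$. In the
monomial case take $h$ with $\chi(h)\ne1$. If $h$ exchanges the two lines, let
$z=h^2$. Otherwise let $z=h\sigma h\sigma^{-1}$, where $\sigma\in L$ exchanges
them.

In the full case consider the hyperbolic plane of inner products on $B$ modulo
scalars, and let $o$ be the Euclidean one. The points $h_s^{-1}o$ fill an open
geodesic arc $I$, and $\chi(h_s)$ is a non-constant continuous function on it.
The commutator subgroup $L'$ has dense image in $PSL(B)$, and transversal
crossings are stable under perturbation. So there is an $a\in L'$ such that
$aI$ crosses $I$ at a point $ah_s^{-1}o=h_{s'}^{-1}o$ with
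$\chi(h_s)\ne\chi(h_{s'})$. Then $z_1=(h_{s'}ah_s^{-1})^2$ acts on $B$ as a
multiple of a rotation, and $\chi(z_1)\ne1$.

If $z_1$ is scalar on $B$, we are done. If not, recall that an orthogonal map
conjugates a rotation of the plane to itself or to its inverse. Conjugating by
the $h_s$ and using Lemma \ref{l:flag}(2), we see that the image of $L$ in
$PGL(B)$ contains a non-constant analytic arc $S(\lambda)^{-1}z_1S(\lambda)$,
where $S(\lambda)$ is the stretching of $B$. By Corollary \ref{c:whole} this
image contains $PSL(B)$. So $L'$ maps onto $PSL(B)$, and $z=z_1a'$ works for a
suitable $a'\in L'$.
\ep

\bp (Thm.\ \ref{t:C}, part 3)
Let $f$ be Lebesgue measurable and vertically rigid. By Lemma \ref{l:two} we
have (\ref{e:std}) and (\ref{e:quot}). If $\dim B_r=1$, then Lemma \ref{l:ae}
applies.

Suppose that $B_r$ is monomial. Uncountably many $h_s$ induce the same
permutation of the lines. So the angles between the $S_r(\lambda)$-images of
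the lines are the same for uncountably many $\lambda$, and hence for all
$\lambda>0$. Letting $\lambda\to\infty$, we see that exactly one of the lines
is not orthogonal to $e_r$, and that it is orthogonal to the others. So it is
$\RR e_r$. For any two of these values $s,s'$, the map $g_{s'}^{-1}g_s$
therefore acts on (\ref{e:quot}) as
\[
(x,z)\mapsto\Big(\gamma x,\ \pm\frac{\lambda_r(s)}{\lambda_r(s')}z+t\Big)
\]
with an isometry $\gamma$. Thus $u$ has uncountably many multipliers, and Lemma
\ref{l:ae} applies again.

Finally we show that $B_r$ cannot be full. By (E), the map $s\mapsto g_s$ on
$[0,1]$ is measurable for some extension of Lebesgue measure. Let $\nu$ be its
distribution. Then $G$ is $\nu$-thick. After restricting $\nu$, and if
necessary translating it by an element of $G$, we may assume that it has
compact support and that the determinant on $B_r$ is almost surely positive.
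The parameter $s$ has bounded density, so as in the proof of Theorem \ref{t:A}
the image of $\nu$ in $PSL(B_r)$ is a Frostman measure. By Theorem
\ref{t:word}, $G$ is thick for a measure whose image in $PSL(B_r)$ is
absolutely continuous.

Let $\theta$ be the distribution of the double commutator
$[[g_1,g_2],[g_3,g_4]]$ of four independent samples from that measure. The
second derived subgroup $G''$ is $\theta$-thick. The image of $\theta$ in
$SL(B_r)$ is absolutely continuous, because a nontrivial word map on
$SL_m(\RR)$ is dominant \cite{Bo}, and hence a submersion almost everywhere.

The group $G$ acts by isometries on $V/W$, which has dimension at most $1$. So
$G''$ acts trivially there. Hence $G''$ preserves every coset of $B_r$ in
$V/U$, and acts on it by affine maps of determinant $1$. By Fubini's theorem
one of these cosets meets $\Gamma/U$ in the graph of a measurable function.
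This contradicts Lemma \ref{l:thick}.
\ep

\section{Open questions}\label{s:open}

Corollary \ref{c:B} shows that a Borel counterexample cannot be constructed in
ZFC. It does not rule out one under $V=L$.

\begin{question}
Does ZFC prove that every Borel vertically rigid function on $\RR^n$ is
standard?
\end{question}

In the last proof we used that the isometry group of $V/W$ is solvable. This
may fail in higher dimensions.

\begin{question}
Is it consistent that, for every $n$, all Lebesgue measurable vertically rigid
functions on $\RR^n$ are elementary almost everywhere?
\end{question}

\begin{question}
Is the analogue of Theorem \ref{t:C} true for Baire measurable functions and
comeagre sets?
\end{question}

\end{document}
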